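\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Covering the edges of a cubic graph evenly by polynomially many perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-cover of a graph is a list of perfect matchings in which every edge occurs exactly $k$ times. The Berge--Fulkerson conjecture says that every bridgeless cubic graph has a $2$-cover. A $k$-cover always exists for some $k$, but the standard argument only gives $k=2^{O(n\log n)}$ for graphs of order $n$. We prove that every even $k\ge n^4/25$ works, and that for odd $k$ in this range the Petersen graph is the only obstruction. The same holds for all $r$-graphs, with a polynomial threshold that does not depend on $r$. After reducing the problem to bricks, we construct in each brick other than the Petersen graph a short list of perfect matchings whose addition makes every $r$-graph on that brick $1$-factorizable. As a consequence, the fractional chromatic index of every multigraph is attained by a $t$-fold edge-coloring with $t\le n^9$. We do not obtain a multiplicity independent of $n$.
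\end{abstract}

\section{Introduction}

Much of the theory of cubic graphs asks how their perfect matchings are distributed over the edges. A bridgeless cubic graph has a perfect matching by the theorem of Petersen~\cite{Pe}, it has one through each edge by Sch\"onberger~\cite{Sc}, and it has exponentially many in total by Esperet, Kardo\v{s}, King, Kr\'al' and Norine~\cite{EKKKN}. Goedgebeur, Mattiolo, Mazzuoccolo, Renders and Wolf~\cite{GMMRW} studied when every edge lies in at least two perfect matchings, and showed that a $3$-connected cubic graph has at most six edges for which this fails. The central open question in this direction is whether all edges can be covered \emph{equally often} by few perfect matchings.

A \emph{$k$-cover} of a graph $G$ is a list of perfect matchings, with repetitions allowed, such that every edge lies in exactly $k$ members. An \emph{$r$-graph} is an $r$-regular graph in which at least $r$ edges leave every vertex set of odd size. The $3$-graphs are thus the bridgeless cubic graphs. A $k$-cover of an $r$-graph has $kr$ members. It amounts to a $kr$-edge-coloring of the graph $kG$, obtained by replacing each edge with $k$ parallel copies. The Berge--Fulkerson conjecture~\cite{Fu} states that every $3$-graph has a $2$-cover, and Seymour~\cite{Se} conjectured the same for every $r$-graph. See~\cite{Ze} for the present status of the cubic case, and~\cite{CFS} for a recent result on $r$-graphs of large degree.

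Edmonds' description of the perfect matching polytope~\cite{Ed} implies that every $r$-graph has a $k$-cover for some $k$, see~\cite{Se}. For a cubic graph of order $n$, Cramer's rule and Hadamard's inequality then give $k=2^{O(n\log n)}$. The matching lattice theorem of Lov\'asz~\cite{Lo} controls the divisibility conditions on $k$, and Abdi, Cornu\'ejols and Palion~\cite{ACP} used it to obtain packings of $T$-joins whose denominators are powers of two. The Goldberg--Seymour theorem~\cite{CJZ} colors $kG$ with $kr+1$ colors for every $k$, but the color classes need not be perfect matchings. We know of no earlier subexponential bound on $k$ valid for all bridgeless cubic graphs.

In this paper we give a polynomial bound. Every bridgeless cubic graph of order $n$ has a $k$-cover for every even $k\ge n^4/25$, and every $r$-graph of order $n$ has one for every even $k\ge n^8/384$. This falls short of the Berge--Fulkerson conjecture, and also of its weak form asking for some absolute constant $k$. We prove neither.

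In Section~\ref{sec:red} we reduce the problem to bricks other than the Petersen graph. In Section~\ref{sec:main} we construct an absorbing list in each such brick, see Theorem~\ref{thm:absorb}. We use it to characterize the $r$-graphs having a $k$-cover for each $k$ above the threshold, see Theorem~\ref{thm:main} and Corollary~\ref{cor:cubic}. We end with a consequence for edge-colorings of arbitrary multigraphs, see Corollary~\ref{cor:index}.

The one deep ingredient is the theorem of Carvalho, Lucchesi and Murty~\cite{CLM} on optimal ear decompositions. The triangular basis in Lemma~\ref{lem:basis} is also theirs. Rounding down the coefficients in Carath\'eodory's theorem is a standard device~\cite{CFoS}, and the existence of \emph{some} absorbing vector is a general fact about affine semigroups~\cite{BG}. The new point is to round again on every face given by the ear decomposition, at the expense of a reserve placed in that face beforehand. The errors made at successive ears then add up instead of multiplying.

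\section{Reduction to bricks}\label{sec:red}

Graphs are finite and loopless, and may have parallel edges. For $X\subseteq V(G)$, we write $\delta(X)$ for the set of edges with exactly one end in $X$. In a graph of even order $n$, a set $X$ of odd size and its cut $\delta(X)$ are \emph{trivial} if $|X|\in\{1,n-1\}$, and \emph{nontrivial} otherwise. An $r$-graph has even order, and $|\delta(X)|\equiv r \pmod 2$ whenever $|X|$ is odd.

Let $H$ be a graph of even order. We identify a set of edges with its incidence vector, and we put $y(F)=\sum_{e\in F}y(e)$. A vector $y\in\mathbb{R}^{E(H)}$ is \emph{regular} if $y(\delta(\{v\}))$ has the same value $\deg y$ at every vertex $v$. The \emph{slacks} of $H$ are the following linear functions on regular vectors:
\[
\sigma_e(y)=y(e)\quad (e\in E(H)),\qquad
\sigma_X(y)=y(\delta(X))-\deg y\quad (|X|\text{ odd}).
\]
If $X$ is trivial, then $\sigma_X=0$. A regular vector is \emph{admissible} if all its slacks are nonnegative. It is \emph{decomposable} if it is a sum, possibly empty, of perfect matchings of $H$.

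\begin{theorem}[Edmonds~\cite{Ed}]\label{thm:edmonds}
A regular vector is admissible if and only if it is a nonnegative linear combination of perfect matchings.
\end{theorem}

\begin{observation}\label{obs:weights}
Let $G$ be an $r$-graph with underlying simple graph $H$, and let $w(e)$ be the multiplicity in $G$ of the edge $e$ of $H$. Then $w$ is admissible of degree $r$, and $G$ has a $k$-cover if and only if $kw$ is decomposable.
\end{observation}

Indeed, the $kw(e)$ occurrences of $e$ in a decomposition can be shared equally among the $w(e)$ parallel edges.

For $X\subseteq V(G)$, let $G/X$ be obtained by identifying the vertices of $X$ and deleting the resulting loops. We write $\overline X=V(G)\setminus X$.

\begin{lemma}\label{lem:glue}
Let $G$ be an $r$-graph and let $X$ be a nontrivial odd set with $|\delta(X)|=r$. Then $G/X$ and $G/\overline X$ are $r$-graphs, and $G$ has a $k$-cover if and only if both of them do.
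\end{lemma}

\begin{proof}
Both contractions are $r$-regular. An odd set in either of them corresponds to an odd set of $G$ with the same cut, so they are $r$-graphs.

Each of the $kr$ members of a $k$-cover of $G$ meets $\delta(X)$, and together they contain $kr$ edges of this cut, counted with multiplicity. Hence each meets it exactly once, and the cover induces $k$-covers of both contractions.

Conversely, take a $k$-cover of each contraction. Every member contains exactly one edge of $\delta(X)$. For each $e\in\delta(X)$, pair the $k$ members containing $e$ in the first cover with the $k$ members containing $e$ in the second. The unions of these pairs form a $k$-cover of $G$.
\end{proof}

An $r$-graph is \emph{reduced} if it is connected and $|\delta(X)|\ge r+2$ for every nontrivial odd set $X$. Given an $r$-graph $G$, we split it into its components and apply Lemma~\ref{lem:glue} as long as possible. We obtain a list of reduced $r$-graphs, which we call the \emph{pieces} of $G$. Any one way of carrying out this procedure may be fixed. No piece has more vertices, or more pairs of adjacent vertices, than $G$. Moreover, $G$ has a $k$-cover if and only if all its pieces do.

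A connected graph with at least one edge is \emph{matching covered} if each edge lies in a perfect matching. A cut is \emph{tight} if every perfect matching meets it exactly once. A \emph{brick} is a non-bipartite matching covered graph with no nontrivial tight cut.

\begin{lemma}\label{lem:cases}
Let $G$ be a reduced $r$-graph with underlying simple graph $H$. The following statements hold.
\begin{enumerate}[i)]
\item If $H$ is bipartite, then $G$ has a $k$-cover for every $k\ge1$.
\item If $H$ is the Petersen graph, then $G$ has a $k$-cover for every even $k$. For odd $k$, it has a $k$-cover if and only if it is $r$-edge-colorable.
\item If $H$ is not bipartite, then $H$ is a brick.
\end{enumerate}
\end{lemma}

\begin{proof}
Point $i)$ is K\H{o}nig's edge-coloring theorem. For the other points, use Theorem~\ref{thm:edmonds} to write the multiplicity vector as $w=\sum_j\lambda_jN_j$, where the $N_j$ are perfect matchings of $H$, $\lambda_j\ge0$ and $\sum_j\lambda_j=r$.

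Proof of point $ii)$. The Petersen graph has six perfect matchings. Every edge lies in exactly two of them, and any two share exactly one edge. Thus the entries of $w$ are the fifteen sums $\lambda_i+\lambda_j$ with $i<j$. The identity
\[
2\lambda_i=(\lambda_i+\lambda_j)+(\lambda_i+\lambda_l)-(\lambda_j+\lambda_l)
\]
shows that the coefficients are determined by $w$ and that each $2\lambda_i$ is an integer. So $kw$ is decomposable if and only if every $k\lambda_i$ is an integer. This always holds for even $k$. For odd $k$, it holds exactly when it holds for $k=1$.

Proof of point $iii)$. All entries of $w$ are positive, so $H$ is matching covered. A tight cut $\delta(X)$ satisfies $w(\delta(X))=\sum_j\lambda_j=r$. It is therefore trivial, as $G$ is reduced.
\end{proof}

We call a piece \emph{exceptional} if its underlying simple graph is the Petersen graph and it is not $r$-edge-colorable. For $r=3$, the only exceptional piece is the Petersen graph itself.

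\section{Covers of bricks and $r$-graphs}\label{sec:main}

An \emph{ear} of a subgraph $H'$ is a path of odd length whose ends lie in $H'$ and whose edges and internal vertices do not. An \emph{ear decomposition} of a matching covered graph $H$ is a sequence
\[
K_2=H_1\subset H_2\subset\dots\subset H_s=H
\]
of matching covered subgraphs in which $H_i$ arises from $H_{i-1}$ by adding either one ear or two vertex-disjoint ears. In the latter case we call step $i$ a \emph{double step}.

\begin{theorem}[Carvalho, Lucchesi and Murty~\cite{CLM}]\label{thm:clm}
Every simple brick other than the Petersen graph has an ear decomposition with exactly one double step.
\end{theorem}

In the next two subsections, $H$ is a simple brick other than the Petersen graph, with $n\ge4$ vertices and $m$ edges. We fix an ear decomposition given by Theorem~\ref{thm:clm}. Each ear raises the number of edges minus the number of vertices by one. Hence there are $m-n+1$ ears, and since exactly one step is double,
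\[
s=m-n+1 .
\]

\subsection{A chain of faces}

Number the edges of each ear consecutively, starting from $1$, and call them \emph{odd} or \emph{even} accordingly. The first and the last edge are odd, and the even edges form a perfect matching of the internal vertices. Let $R_i$ be the set of even edges of all ears added after $H_i$. Then $R_i$ is a perfect matching of $H-V(H_i)$. We put
\[
E_i=E(H_i)\cup R_i,
\]
and we let $V_i$ be the space of regular vectors of $H$ which vanish outside $E_i$. Note that $E_1$ is a perfect matching of $H$ and that $E_s=E(H)$. Moreover, $E_{i-1}$ is obtained from $E_i$ by deleting the odd edges of the ears added at step $i$.

For $i\ge2$, let $e_i$ be the first edge of an ear added at step $i$. Let $M_i$ be the union of $R_i$ and a perfect matching of $H_i$ containing $e_i$. We also put $M_1=E_1$. Each $M_i$ is a perfect matching of $H$ and belongs to $V_i$.

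\begin{lemma}\label{lem:basis}
For $i\ge 2$ we have $V_{i-1}=\{y\in V_i: y(e_i)=0\}$. Consequently, $M_1,\dots,M_i$ is a basis of $V_i$ for every $i\ge1$.
\end{lemma}

\begin{proof}
Let $y\in V_i$ and let $P$ be an ear added at step $i$. An internal vertex of $P$ is incident with exactly two edges of $E_i$, both on $P$. By regularity, $y$ takes a common value $y_P$ on the odd edges of $P$. This proves the first assertion when step $i$ is not double. For the double step, with ears $P$ and $Q$, it is enough to show that $y_P=y_Q$ for all $y\in V_i$.

The graph $H_1$ is bipartite and $H$ is not. Let $i$ be the first index for which $H_i$ is not bipartite. The color classes $A$ and $B$ of $H_{i-1}$ have the same size, because $H_{i-1}$ has a perfect matching. For an ear $P$ added at step $i$, let $\varepsilon_P\in\{-2,0,2\}$ be the number of its ends in $A$ minus the number of its ends in $B$. Summing the degree equations over $A$ and subtracting those over $B$ gives
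\begin{equation}\label{eq:balance}
\sum_P\varepsilon_P\,y_P=0\qquad\text{for all } y\in V_i,
\end{equation}
where $P$ ranges over the ears added at step $i$.

As $H_i$ is not bipartite, some ear $P$ has $\varepsilon_P\neq0$. Apply~\eqref{eq:balance} to the union of $R_i$ and a perfect matching of $H_i$ through the first edge of $P$. For this vector $y_P=1$ and all entries are $0$ or $1$. Hence step $i$ has a second ear $Q$, and $\varepsilon_Q=-\varepsilon_P$. So step $i$ is the unique double step, and~\eqref{eq:balance} says that $y_P=y_Q$ for all $y\in V_i$.

Finally, $V_1$ is spanned by $M_1$, and $M_i(e_i)=1$ for $i\ge2$. The second assertion follows by induction.
\end{proof}

We put
\[
B_i=M_1+\dots+M_i \qquad\text{and}\qquad t=\lfloor n/4\rfloor .
\]
Since $n\ge 4$ is even, we have $t\ge1$ and $2t\ge n/2-1$. A perfect matching $M$ has $n/2$ edges and meets every odd cut in an odd number of them. Therefore
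\begin{equation}\label{eq:range}
\sigma_e(M)\in\{0,1\}\qquad\text{and}\qquad \sigma_X(M)\in\{0,2,4,\dots,2t\}.
\end{equation}

\begin{lemma}\label{lem:slack}
Let $\sigma$ be a slack and let $1\le i\le s$. Then either $\sigma$ vanishes on $V_i$, or $t\,\sigma(B_i)\ge\sigma(M)$ for every perfect matching $M$ of $H$.
\end{lemma}

\begin{proof}
The numbers $\sigma(M_1),\dots,\sigma(M_i)$ are nonnegative. If they are all zero, then $\sigma$ vanishes on $V_i$ by Lemma~\ref{lem:basis}. Otherwise, \eqref{eq:range} gives $\sigma(B_i)\ge1$ when $\sigma=\sigma_e$, and $\sigma(B_i)\ge2$ when $\sigma=\sigma_X$. In both cases the inequality follows from~\eqref{eq:range}.
\end{proof}

\subsection{An absorbing list}

\begin{definition}
A list of perfect matchings with sum $U$ is \emph{absorbing} if $y+U$ is decomposable for every admissible integer vector $y$.
\end{definition}

In other words, adding the edges of the list to any $r$-graph supported on $H$, whatever the value of $r$, produces a graph with a $1$-factorization.

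\begin{theorem}\label{thm:absorb}
Every simple brick $H$ other than the Petersen graph, with $n$ vertices and $m$ edges, has an absorbing list of length
\[
u=\Big\lfloor\frac n4\Big\rfloor\sum_{j=1}^{m-n}j^2 .
\]
\end{theorem}

\begin{proof}
Let $U_1=0$, and for $2\le i\le s$ let
\[
U_i=U_{i-1}+t(i-1)B_{i-1}.
\]
Since $B_j$ is a sum of $j$ perfect matchings, $U_s$ is a sum of $t\sum_{j=1}^{s-1}j^2=u$ perfect matchings. We prove by induction on $i$ that $y+U_i$ is decomposable for every admissible integer vector $y\in V_i$. The case $i=s$ is the theorem.

If $i=1$, then $y$ is a nonnegative integer multiple of $M_1$. So let $i\ge2$. By Theorem~\ref{thm:edmonds} and Carath\'eodory's theorem for cones, we can write
\[
y=\sum_{j=1}^{p}\lambda_jN_j,
\]
where all $\lambda_j$ are positive and $N_1,\dots,N_p$ are linearly independent perfect matchings. These matchings lie in the support of $y$, and hence belong to $V_i$. By Lemma~\ref{lem:basis}, $p\le i$. The remainder
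\[
z=y-\sum_{j=1}^{p}\lfloor\lambda_j\rfloor N_j
\]
is an integer vector of $V_i$. It is a combination of at most $i$ perfect matchings with coefficients in $[0,1)$. Thus $z$ is admissible, and the integer $c=z(e_i)$ satisfies $0\le c\le i-1$.

Now put
\[
y'=z-cM_i+t(i-1)B_{i-1}.
\]
The vector $z-cM_i$ lies in $V_i$ and vanishes on $e_i$. By Lemma~\ref{lem:basis}, $y'$ is an integer vector of $V_{i-1}$. We claim that it is admissible. Let $\sigma$ be a slack. If $\sigma$ vanishes on $V_{i-1}$, then $\sigma(y')=0$. Otherwise, Lemma~\ref{lem:slack} gives $t\,\sigma(B_{i-1})\ge\sigma(M_i)$, and so
\[
\sigma(y')\ \ge\ \sigma(z)+(i-1-c)\,\sigma(M_i)\ \ge\ 0 .
\]
This proves the claim.

By the inductive hypothesis, $y'+U_{i-1}$ is decomposable. Hence so is
\[
y+U_i=\sum_{j=1}^{p}\lfloor\lambda_j\rfloor N_j+cM_i+(y'+U_{i-1}). \qedhere
\]
\end{proof}

\subsection{Characterization of the $r$-graphs with a $k$-cover for large $k$}

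\begin{theorem}\label{thm:main}
Let $G$ be an $r$-graph of order $n$ with $m$ pairs of adjacent vertices. Let $k$ be an integer such that
\begin{enumerate}[i)]
\item $k\ge m^3n^2/48$, or
\item $r=3$ and $k\ge n^4/25$.
\end{enumerate}
Then $G$ has a $k$-cover if and only if $k$ is even or no piece of $G$ is exceptional. In particular, every $r$-graph of order $n$ has a $k$-cover for every even $k\ge n^8/384$.
\end{theorem}

\begin{proof}
The hypothesis on $k$ is inherited by the pieces, and $G$ has a $k$-cover if and only if all its pieces do. So we may assume that $G$ is reduced. By Lemma~\ref{lem:cases}, it remains to find a $k$-cover when the underlying simple graph $H$ is a brick other than the Petersen graph.

Let $w$ be the multiplicity vector of $G$. Let $U$ be the sum of the absorbing list of length $u$ given by Theorem~\ref{thm:absorb}, and let $t=\lfloor n/4\rfloor$. It suffices to prove that the integer vector $kw-U$ is admissible. Indeed, $kw=(kw-U)+U$ is then decomposable, and Observation~\ref{obs:weights} gives a $k$-cover. The slacks of trivial odd sets vanish, so we only have to consider edges and nontrivial odd sets.

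Assume first that $i)$ holds. Then
\[
tu=t^2\sum_{j=1}^{m-n}j^2\le\frac{n^2}{16}\cdot\frac{m^3}{3}\le k .
\]
For an edge $e$, we have $\sigma_e(kw)\ge k\ge u\ge\sigma_e(U)$. For a nontrivial odd set $X$, we have $\sigma_X(w)\ge2$ because $G$ is reduced. By~\eqref{eq:range},
\[
\sigma_X(kw)\ge 2k\ge 2tu\ge\sigma_X(U).
\]

Assume now that $ii)$ holds. Then $m-n\le n/2$. Since $n\ge4$,
\[
2u\le\frac n2\sum_{j=1}^{n/2}j^2=\frac{n^2(n+1)(n+2)}{48}\le\frac{n^4}{25}\le k .
\]
The edges are handled as before. Let $X$ be a nontrivial odd set, and let $d\ge5$ be the number of edges of $G$ leaving $X$. A perfect matching contains at most $d$ of them, and $d-1\le 2(d-3)$. Therefore
\[
\sigma_X(U)\le u(d-1)\le 2u(d-3)\le k(d-3)=\sigma_X(kw).
\]

In both cases $kw-U$ is admissible. The last statement of the theorem follows from $i)$, since $m\le n^2/2$.
\end{proof}

In a cubic graph, both sides of a nontrivial $3$-edge-cut contain a cycle. A cyclically $4$-edge-connected cubic graph is therefore its own only piece, and we obtain the following.

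\begin{corollary}\label{cor:cubic}
Let $G$ be a bridgeless cubic graph of order $n$ and let $k\ge n^4/25$ be an integer. The following statements hold.
\begin{enumerate}[i)]
\item If $k$ is even, then $G$ has $3k$ perfect matchings covering every edge exactly $k$ times.
\item If $k$ is odd, then $G$ has such a list if and only if none of its pieces is the Petersen graph. In particular, every cyclically $4$-edge-connected cubic graph other than the Petersen graph has one.
\end{enumerate}
\end{corollary}

\subsection{Some consequences for edge-colorings}

The \emph{fractional chromatic index} $\chi'_f(G)$ is the least total weight of a nonnegative weighting of the matchings of $G$ which gives each edge weight at least $1$. The chromatic index satisfies $\chi'(tG)\ge t\,\chi'_f(G)$ for every positive integer $t$, with equality for some $t$. For vertex colorings, the least $t$ giving the analogous equality can be exponentially large in the order of the graph, see Chv\'atal, Garey and Johnson~\cite{CGJ} and Fisher~\cite{Fi}. For edge-colorings this cannot happen.

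\begin{corollary}\label{cor:index}
Let $G$ be a graph of order $n$ with at least one edge and with arbitrary edge multiplicities. The following statements hold.
\begin{enumerate}[i)]
\item If $r\ge\chi'_f(G)$ is an integer, then $\chi'(kG)\le kr$ for every even $k\ge n^8/12$.
\item There is a positive integer $t\le n^9$ such that $\chi'(tG)=t\,\chi'_f(G)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Proof of point $i)$. Subsets of matchings are matchings, including the empty set. So there are weights $\lambda_N\ge0$ on the matchings $N$ of $G$ which sum to $r$ and give each edge weight exactly $1$. In particular, every vertex has degree $d(v)\le r$.

Take two copies of $G$, and join the two copies of each vertex $v$ by $r-d(v)$ parallel edges. Call the resulting $r$-regular graph $G^+$. The matchings missing $v$ have total weight $r-d(v)$. Thus each matching $N$ of positive weight gives a perfect matching $N^+$ of the underlying simple graph of $G^+$: we use $N$ in both copies and join the two copies of each vertex missed by $N$. The sum $\sum_N\lambda_NN^+$ is the multiplicity vector of $G^+$. This vector is therefore admissible, and $G^+$ is an $r$-graph.

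The graph $G^+$ has $2n$ vertices and at most $n^2$ pairs of adjacent vertices, and $(n^2)^3(2n)^2/48=n^8/12$. By Theorem~\ref{thm:main}, $kG^+$ is $kr$-edge-colorable. Hence so is its subgraph $kG$.

Proof of point $ii)$. By Edmonds' theorem on the matching polytope~\cite{Ed}, $\chi'_f(G)$ is either the maximum degree of $G$ or equals $2|E(G[X])|/(|X|-1)$ for some odd set $X$ with $|X|\ge3$. Hence $\chi'_f(G)=p/q$ for positive integers $p$ and $q$ with $q\le n/2$. Let $k$ be the least even integer with $k\ge n^8/12$. Since $\chi'_f(qG)=p$, point $i)$ applied to $qG$ gives
\[
\chi'(kqG)\le kp=kq\,\chi'_f(G).
\]
So $t=kq\le n^9$ has the required property.
\end{proof}

The dependence on $n$ in Corollary~\ref{cor:cubic} comes only from the length of the absorbing list. Suppose that every cubic brick other than the Petersen graph had an absorbing list of length at most $u_0$, for an absolute constant $u_0\ge1$. The proof of Theorem~\ref{thm:main} would then give a $2u_0$-cover of every bridgeless cubic graph. Our construction treats the ears one at a time and does not give such a bound.

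\end{document}
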